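\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremp}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{\bf A short proof of the colorful quantitative Steinitz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Quantitative convexity asks how much of the size of a convex hull survives when
only a few of its generators are kept. De~Loera, La~Haye, Rolnick, and Sober\'on
\cite{DLRS15} proved many results of this kind. The first of them, on which
their continuous Tverberg theorems are built, is a colorful quantitative form of
Steinitz's theorem. This note gives a shorter proof of it, based on one extremal
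choice and the formula for the volume of a pyramid. The proof also improves the
radius from $d^{-2d-2}$ to roughly $4^{-d}$; Table~\ref{table} compares the
bounds. The Helly-type and discrete results of \cite{DLRS15} do not depend on
this theorem and are not treated here.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
\emph{Version} & \emph{Radius} & \emph{Reference}\\
\hline
Monochromatic & $d^{-2d}$ & \cite{BKP82}\\
Monochromatic & $1/(6d^2)$ & \cite{IN24}\\
\hline
Colorful & $d^{-2d-2}$ & \cite{DLRS15}\\
Colorful, different centers allowed & $(3d)^{-2d^2}$ & \cite{Iva26a}\\
Colorful & $4^{-d}/(3\sqrt d)$ & Theorem~\ref{thm:steinitz}\\
\hline
\end{tabular}
\caption{\emph{The radius that $2d$ points can retain from a unit ball.} In the
journal version \cite[Lemma~2.6]{DLRS17}, the bound of \cite{DLRS15} carries an
additional factor $\pi/e^2$.}
\label{table}
\end{table}

\subsection*{Classical and quantitative background}

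We write $B$ for the closed Euclidean unit ball centered at the origin of
$\R^d$. Given sets $X_1,\dots,X_n$, called color classes, a \emph{colorful set}
consists of points taken from different classes. Each point keeps the index of
its class as its color, and coinciding points of different colors are counted
separately. The starting points are the following three theorems.

\begin{theoremp}[E.~Steinitz \cite{Ste}]
If the origin is interior to $\conv X$, where $X\subset\R^d$, then it is
interior to the convex hull of some $2d$ or fewer points of $X$.
\end{theoremp}

\begin{theoremp}[I.~B\'ar\'any, M.~Katchalski, J.~Pach, 1982 \cite{BKP82}]
If $B\subset\conv X$, then some $2d$ or fewer points of $X$ have $d^{-2d}B$ in
their convex hull.
\end{theoremp}

\begin{theoremp}[I.~B\'ar\'any, 1982 {\cite[Theorem~2.3]{Bar82}}]
If $b$ lies in the convex hull of each of $d$ classes in $\R^d$, then
$b\in\conv(T\cup\{0\})$ for some colorful set $T$ of $d$ points.
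\end{theoremp}

B\'ar\'any's theorem is the only outside result in our main proof, and the proof
in \cite{DLRS15} needs it too. A short proof of it is included in
Lemma~\ref{lem:barany}. When all classes are equal it becomes a familiar form of
Carath\'eodory's theorem: every point of $\conv(W\cup\{0\})$ lies in
$\conv(U\cup\{0\})$ for some $U\subset W$ with at most $d$ points.

Our results are stated below. Section~\ref{sec:car} proves the Steinitz theorem,
and Section~\ref{sec:tv} applies the same argument to Tverberg partitions.

\subsection*{The Carath\'eodory-type result}

Put $r_1=1$ and
\[
r_d=\frac{1}{5d\binom{2d}{d}}\qquad (d\ge2).
\]

\begin{theorem}[Colorful quantitative Steinitz]\label{thm:steinitz}
Suppose that each of the sets $X_1,\dots,X_{2d}\subset\R^d$ has $B$ in its convex
hull. Then there are points $x_i\in X_i$ with
\[
r_dB\subset\conv\{x_1,\dots,x_{2d}\}.
\]
\end{theorem}

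This contains \cite[Theorem~1.1]{DLRS15}, because $r_d\ge d^{-2d-2}$ in every
dimension. Indeed, $r_1=1$, $r_2=1/60>2^{-6}$, and for $d\ge3$ we have
$1/r_d\le 5d\,4^d\le d\,9^d\le d^{2d+2}$. The entry in Table~\ref{table} follows
from $\binom{2d}{d}\le4^d/\sqrt{\pi d}$.

The proof in \cite{DLRS15,DLRS17} adapts that of \cite{BKP82}. It thins each
class to $(d+1)^2$ points, covers space by colorful cones, finds a cone of large
solid angle by pigeonholing, and estimates the spherical inradius of that cone.
It then adds $d$ points on the opposite side and ends with a trigonometric
computation. Two recent theorems of Ivanov treat more general situations, with
weaker bounds and heavier tools. One allows the balls to have different centers
and uses the topological colorful Helly theorem \cite{Iva26a}. The other allows
ellipsoids of different shapes and uses operator scaling and mixed discriminants
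\cite{Iva26b}. For the colorful theorem without a radius, see \cite{BQ25}.

We keep the plan of \cite{BKP82,DLRS15}: choose $d$ points that span a thick
simplex with the origin, and balance them with $d$ more. Simplices of maximal
volume with a vertex at the origin come from the monochromatic work of Ivanov
and Nasz\'odi \cite{IN22,IN24} and of Almendra-Hern\'andez, Ambrus, and Kendall
\cite{AAK}. Testing an extremal choice against unused colors goes back to
\cite{Bar82}. The step that appears to be new is to maximize the volume of the
part of the simplex \emph{inside $B$}, over \emph{all} choices of $d$ colors.
The other $d$ colors then show directly that this part is thick. No thinning of
the classes and no spherical geometry is needed.

As far as we know, Theorem~\ref{thm:steinitz} is the first colorful bound that
is only exponentially small in $d$. We do not obtain a polynomial bound like the
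monochromatic one in \cite{IN24}.

\subsection*{The Tverberg-type result}

In \cite{DLRS15}, Steinitz's theorem is combined with Tverberg's theorem to
produce partitions whose convex hulls share a ball. With our proof, the more
elementary centerpoint theorem can replace Tverberg's theorem, and the number of
sets stays the same.

\begin{theorem}[Continuous quantitative Tverberg]\label{thm:tverberg}
Let $k$ and $\rho>0$ satisfy one of the following:
\begin{enumerate}
\item[(a)] $k=2d$ and $\rho=r_d$;
\item[(b)] $k=(N-1)d+1$, and $\rho B\subset P\subset B$ for some polytope $P$
with at most $N$ vertices.
\end{enumerate}
Let $m\ge1$ and $n=(km-1)(d+1)+1$, and suppose that each of
$X_1,\dots,X_n\subset\R^d$ has a translate of $B$ in its convex hull. Then there
are points $x_i\in X_i$ that can be split into $m$ parts whose convex hulls
contain a common ball of radius $\rho$.
\end{theorem}

Case (a) is the first assertion of \cite[Theorem~1.12]{DLRS15}, with $r_d$ in
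place of $d^{-2d-2}$. Case (b) with $\rho=(1+\varepsilon)^{-1}$ gives the second
assertion.

\section{Proof of the quantitative Carath\'eodory-type theorem}\label{sec:car}

For a finite set $S\subset\R^d$, write
\[
D(S)=B\cap\conv(S\cup\{0\}).
\]

\begin{proof}[Proof of Theorem~\ref{thm:steinitz}]
If $d=1$, take $x_1\ge1$ and $x_2\le-1$. Assume now that $d\ge2$.

Let $V$ be the supremum of $\vol D(S)$ over all colorful sets $S$ of $d$ points,
of any $d$ colors. Clearly $V\le\vol B$. Also $V>0$, since every class spans
$\R^d$, so that a linearly independent $S$ can be chosen one point at a time.
Fix $S$ such that $D=D(S)$ has volume at least $\frac45V$. B\'ar\'any's theorem,
applied to the remaining classes, gives the following.
\begin{itemize}
\item[$(*)$] For each $b\in B$ there is a colorful set $T$ of $d$ points, using
no color of $S$, such that $b\in\conv(T\cup\{0\})$.
\end{itemize}

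\noindent\textbf{Claim.} Let $M=\frac54\,d\binom{2d}{d}$. Then
$\vol_{d-1}(D\cap H)\le M\vol D$ for every hyperplane $H$.

\smallskip
Pick $b\in B$ at distance at least $1$ from $H$, and take $T$ from $(*)$. The
pyramid with base $D\cap H$ and apex $b$ lies in $D(S\cup T)$. By
Carath\'eodory's theorem, $D(S\cup T)$ is the union of the sets $D(U)$, where $U$
runs over the $d$-point subsets of $S\cup T$. Every such $U$ is colorful, so
\[
\frac1d\vol_{d-1}(D\cap H)\le\vol D(S\cup T)\le\binom{2d}{d}V
\le\frac54\binom{2d}{d}\vol D .
\]
This proves the claim.

\smallskip
Now let $a$ be the centroid of $D$, and take $T$ from $(*)$ for $b=-a$. We show
that $S\cup T$ is the required colorful set. Fix a unit vector $u$, and let $h$
be the maximum of $\ip{x}{u}$ over $x\in S\cup T\cup\{0\}$. The function
$f(x)=h-\ip{x}{u}$ is nonnegative on $D$, and its mean over $D$ is $f(a)$. Since
$-a\in\conv(T\cup\{0\})$, we have $f(a)=h+\ip{-a}{u}\le2h$. By the claim and
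Fubini's theorem, the part of $D$ where $f\le t$ has volume at most $Mt\vol D$.
Hence
\[
2h\ge f(a)=\int_0^\infty\frac{\vol\{x\in D: f(x)>t\}}{\vol D}\,dt
\ge\int_0^{1/M}(1-Mt)\,dt=\frac1{2M}.
\]
Thus $h\ge 1/(4M)=r_d$. In particular $h>0$, so the maximum is attained at a
point of $S\cup T$. As $u$ was arbitrary, $r_dB\subset\conv(S\cup T)$.
\end{proof}

\noindent\textbf{Remark.} For $d\ge2$, the proof uses only two facts about the
classes: each of them spans $\R^d$, and $(*)$ holds for every colorful set $S$ of
$d$ points. For any finite number of classes with these two properties, it
produces a colorful set of $2d$ points whose convex hull contains $r_dB$.

\section{Proof of the quantitative Tverberg-type theorem}\label{sec:tv}

We need B\'ar\'any's theorem under a weaker hypothesis, of the kind found in the
matroid version of Kalai and Meshulam \cite{KM05}. The proof is B\'ar\'any's
nearest-point argument \cite{Bar82}.

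\begin{lemma}\label{lem:barany}
Let $Y_1,\dots,Y_n\subset\R^d$ be finite, and suppose that every closed halfspace
containing $b$ meets at least $d$ of these sets. Then $b\in\conv(T\cup\{0\})$ for
some colorful set $T$ of $d$ points.
\end{lemma}

To recover B\'ar\'any's theorem, let $n=d$ and choose in each class a finite
subset $Y_i$ with $b\in\conv Y_i$.

\begin{proof}
Fix $0<t<1$. For each colorful set $T$ of $d$ points, consider the convex cone
generated by the vectors $x-tb$ with $x\in T$. Let $q$ be a point nearest to $b$
in the union of these finitely many closed cones, and suppose that $u=b-q\ne0$.

Then $\ip{q}{u}=0$, and $\ip{\cdot}{u}\le0$ on a cone containing $q$. So $q$ is a
nonnegative combination of generators of that cone lying in $u^\perp$, and by
Carath\'eodory's theorem for cones, $d-1$ or fewer of them suffice. By
hypothesis, there is a point $y$ with $\ip{y}{u}\ge\ip{b}{u}=|u|^2$ whose color
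is not used by these generators. Then $\ip{y-tb}{u}>0$. For small $\delta>0$, the
point $q+\delta(y-tb)$ lies in one of the cones and is closer to $b$ than $q$ is,
a contradiction.

Therefore $b=\sum_{x\in T}\mu_x(x-tb)$ for some $T$ and some $\mu_x\ge0$. This
rearranges to
\[
tb=\frac{\sum_{x\in T}t\mu_x\,x}{1+\sum_{x\in T}t\mu_x}\in\conv(T\cup\{0\}).
\]
There are only finitely many sets $T$, so we may let $t\to1$.
\end{proof}

We build the parts one at a time around a deep point. This is the method of Birch
\cite{Bir59}, used also in \cite{RS15} and in the discrete half of
\cite{DLRS15}. The deep point comes from the following theorem.

\begin{theoremp}[R.~Rado, 1946 \cite{Rad46}]
For any $n$ points of $\R^d$, not necessarily distinct, there is a point $p$ such
that every closed halfspace containing $p$ contains at least $n/(d+1)$ of them.
\end{theoremp}

\begin{proof}[Proof of Theorem~\ref{thm:tverberg}]
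Choose $c_i$ with $c_i+B\subset\conv X_i$, and move the origin to the point given
by Rado's theorem for $c_1,\dots,c_n$. Call a set $I$ of colors \emph{$j$-deep}
if, for every unit vector $u$, at least $j$ colors $i\in I$ satisfy
$\ip{c_i}{u}\ge0$. The set of all colors is $km$-deep, because $n/(d+1)>km-1$.
Deleting a color lowers the depth by at most one.

\smallskip
\noindent\textbf{Claim 1.} If $I$ is $d$-deep and $b\in B$, then
$b\in\conv(T\cup\{0\})$ for a colorful set $T$ of $d$ points with colors in $I$.

For $i\in I$, choose a finite $Y_i\subset X_i$ with $c_i+b\in\conv Y_i$. A closed
halfspace containing $b$ contains $c_i+b$, and hence meets $Y_i$, for at least
$d$ colors $i\in I$. So Lemma~\ref{lem:barany} applies.

\smallskip
\noindent\textbf{Claim 2.} If $I$ is $k$-deep, then $\rho B\subset\conv A$ for a
colorful set $A$ of $k$ points with colors in $I$.

In case (a) with $d\ge2$, deleting any $d$ colors from $I$ leaves a $d$-deep set.
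Thus Claim~1 gives $(*)$ for the classes indexed by $I$, and the remark in
Section~\ref{sec:car} gives $A$. For $d=1$, case (a) is case (b) with $N=2$ and
$P=B$.

In case (b) we argue as in \cite[Proposition~2.5]{DLRS15}. List the vertices of
$P$ as $y_1,\dots,y_N$, with repetitions if necessary. Take any color $i\in I$
and a point $x\in X_i$ with $|x|\ge1$. After an orthogonal transformation of $P$,
we have $y_N\in[0,x]$. Apply Claim~1 to $y_1,\dots,y_{N-1}$ in turn, each time
with the colors of $I$ not yet used. This is allowed, since at most
$1+(N-2)d=k-d$ colors have been used before each step. Together with $x$ we get
a colorful set $A$ of $k$ points with $\rho B\subset P\subset\conv(A\cup\{0\})$.
The origin is interior to this polytope, so it is not a vertex and can be
omitted.

\smallskip
Finally, apply Claim~2 a total of $m$ times, deleting the $k$ colors used after
each application. This gives $m$ parts whose convex hulls contain $\rho B$. Add
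one arbitrary point of each unused color to the first part.
\end{proof}

\end{document}
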